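\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}

\begin{document}
\noindent{\LARGE\textbf{On the connection problem for the Painlev\'e I hierarchy}}
\vspace{0.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the equation of order $2g$ in the Painlev\'e I hierarchy, we find the asymptotics of a full $2g$-parameter family of tau functions on $2g+3$ real cones at infinity, and evaluate the constants connecting these cones. Each elementary constant is the product of $g$ exponentiated dilogarithms of cluster coordinates of type $A_{2g}$, a Gaussian factor, and the root of unity $\exp\frac{\pi i g(g+1)}{12(2g+3)}$. The case $g=1$ is the formula of Lisovyy and Roussillon for Painlev\'e I.
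\end{abstract}

\section{Introduction}
The subject of this paper is the Painlev\'e I hierarchy. Its $g$th member is the differential equation
\begin{equation}\label{PIg}
4\mathcal R_{g+1}+\sum_{k=1}^g(2k-1)\,t_k\mathcal R_{k-1}=0,\qquad
\mathcal R_0=1,\qquad \partial\mathcal R_{k+1}=\Bigl(\tfrac14\partial^3-2q\partial-q_{t_1}\Bigr)\mathcal R_k .
\end{equation}
Here $\partial=\partial_{t_1}$, and $\mathcal R_1,\mathcal R_2,\ldots$ are differential polynomials in $q$ without constant term. The equation has order $2g$, and $t_2,\dots,t_g$ act on its solutions by KdV flows. For $g=1$ it reads $q_{tt}=6q^2+t$. The higher members are string equations of two-dimensional gravity \cite{Moore} and describe critical behavior in Hamiltonian PDEs \cite{Dub,Cl}.

Solutions are labeled by the Stokes data $s$ of a linear system and have the form $q=-\partial^2\ln\tau$. The tau function $\tau$ is entire in $t=(t_1,\dots,t_g)$ and is defined up to a constant factor. For $g=1$, the asymptotics of $q$ is trigonometric on five rays \cite{Kap}. Normalizing $\tau$ on each ray gives five tau functions, whose ratios depend only on $s$. These \emph{connection constants} were computed by Lisovyy and Roussillon \cite{LR}.

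We solve the corresponding problem for every $g$. The rays are replaced by $n=2g+3$ cones of real dimension $g$, permuted by a $\Zb_n$-symmetry. On the $m$th cone the leading asymptotics of $\tau$ is an explicit function of $g$ exponents $\nu^{(m)}_j$, which are logarithms of polynomials in the Stokes multipliers (Theorem~\ref{thas}). It singles out a normalized tau function $\tau_m$. Our main result, Theorem~\ref{mainth}, states that
\begin{equation*}
\frac{\tau_m}{\tau_{m-1}}=\exp\Biggl\{\frac{\pi i\,g(g+1)}{12(2g+3)}
+2\pi i\!\!\sum_{\substack{1\le j,l\le g\\ j+l>g}}\!\!(-1)^{j+l-g-1}\nu_j^{(m-1)}\nu_l^{(m)}
+\frac1{2\pi i}\sum_{j=1}^g\Li\bigl(1-e^{2\pi i\nu_j^{(m)}}\bigr)\Biggr\}.
\end{equation*}

The method of differentiating tau functions with respect to monodromy goes back to \cite{Ber1} and was developed in \cite{IP,ILP}. From \cite{LR} we take the interpretation of the constants as generating functions and the idea of fixing the numerical factor at symmetric Stokes data. Dilogarithms as generating functions of cluster transformations appear in \cite{BK}, and cluster structures on Stokes manifolds in \cite{BT}. Recent work has solved the connection problem for inhomogeneous Painlev\'e II \cite{ILTZ} and, under summability assumptions, has related the Painlev\'e I constants to modular transformations \cite{IT}. These results concern equations of second order. The tau function asymptotics for $g>1$ is listed as an open direction in \cite{IILZ}. The results on \eqref{PIg} with $g>1$ that we know of deal with special solutions \cite{CV,DZh,Cl,GKK,DL} or with formal ones \cite{AHU}.

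The argument of \cite{LR} starts from the known asymptotics of $q$, which is not available to us for $g>1$. We work instead with the linear problem and apply the Deift--Zhou method \cite{DZ}. The main step is a formula, \eqref{loc} below, that splits the monodromy derivative of $\ln\tau$ into an explicit global term and contributions of individual turning points. It requires no higher-order corrections, so resonances between the $g$ frequencies of the solution cause no difficulty. Individual Stokes multipliers are allowed to vanish. We do not treat directions outside the $n$ cones (other nodal spectral curves, or elliptic and hyperelliptic regimes), the boundary values $\Re\nu_j^{(m)}=\pm\frac12$, or the full asymptotic series.

\section{Monodromy and symmetry}
\subsection{Associated linear problem}
Put $n=2g+3$ and
\begin{equation*}
\theta(z\,|\,t)=\frac4n z^{n/2}+\sum_{k=1}^gt_kz^{k-1/2},\qquad
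N=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \sigma_-=\sigma_+^{\mathsf t}.
\end{equation*}
The Pauli matrices are $\sigma_1=\sigma_++\sigma_-$ and $\sigma_3=\operatorname{diag}(1,-1)$. A prime denotes $\partial_z$, and $\langle f\rangle$ is the coefficient of $z^{-1}$ in the expansion of $f$ at infinity. For two columns we write $[u,\tilde u]_k=(u,\tilde u)\,\sigma_1^{k+1}$.

The space $\mathcal S$ of Stokes data consists of the $n$-periodic sequences $s=(s_k)_{k\in\Zb}$ for which every solution of
\begin{equation}\label{rec}
y_{k+1}=y_{k-1}+s_ky_k
\end{equation}
satisfies $y_{k+n}=iy_k$. Given $(t,s)\in\Cb^g\times\mathcal S$, the \emph{inverse problem} asks for entire $\Cb^2$-valued functions $\psi_k(z)$ that solve \eqref{rec} and are such that the matrices $\Psi_k=[\psi_k,\psi_{k-1}]_k$ obey
\begin{equation}\label{asPsi}
\Psi_k(z)=\bigl(1+O(z^{-1})\bigr)z^{\sigma_3/4}Ne^{\theta\sigma_3},\qquad z\to\infty,\quad \tfrac{2\pi(k-1)}n\le\arg z\le\tfrac{2\pi k}n .
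\end{equation}
Thus $\psi_k$ is recessive in the direction $2\pi k/n$. We have $\Psi_{k+1}=\Psi_kS_k$, where $S_k=1+s_k\sigma_+$ for odd $k$ and $S_k=1+s_k\sigma_-$ for even $k$. For $g=1$ the $s_k$ are the multipliers of \cite{LR}.

We use the following standard facts \cite{JMU,Moore,FIKN}. A solution is unique. It exists on an open set of $(t,s)$, where it is holomorphic. In all sectors $\Psi_ke^{-\theta\sigma_3}$ has the same asymptotic series
$Z=\bigl(1+\sum_{l\ge1}Z_lz^{-l}\bigr)z^{\sigma_3/4}N$, locally uniformly in $(t,s)$. The matrices $A=\Psi'\Psi^{-1}$ and $B_k=\partial_{t_k}\Psi\,\Psi^{-1}$ are polynomial in $z$ and form a Lax representation of \eqref{PIg}. Finally, the Jimbo--Miwa--Ueno form
\begin{equation}\label{JMU}
H=\sum_{k=1}^gH_k\,dt_k=\bigl\langle\Tr\bigl(Z^{-1}Z'\sigma_3\bigr)\,d_t\theta\bigr\rangle
\end{equation}
is closed, and tau functions are defined by $d_t\ln\tau=H$. We recall why they are single-valued in this ramified setting.

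\begin{lemma}\label{entire}
Fix $s$ such that the inverse problem is solvable for some $t$. Then $\tau$ is entire in $t$ and vanishes exactly where the problem has no solution.
\end{lemma}
\begin{proof}
Let $t$ vary near a given point. Keeping the jumps $S_k$ only on the parts $|z|>r$ of the rays gives, for large $r$, a small-norm Riemann--Hilbert problem. Its solution provides invertible matrices $\tilde\Psi_k$, holomorphic in $t$ and in $|z|>r$, that are related by the $S_k$ and satisfy \eqref{asPsi}. The inverse problem then asks for $R$, holomorphic in $|z|>r$ with $R(\infty)=1$, such that $R\tilde\Psi_1$ extends to an entire function. This is a Birkhoff factorization on a circle. Substituting $Z=R\tilde Z$ into \eqref{JMU} shows that $H$ differs by a holomorphic form from
$\frac1{2\pi i}\oint\Tr\bigl(R^{-1}R'\,d_t\tilde\Psi_1\tilde\Psi_1^{-1}\bigr)dz$.
By Malgrange's theorem \cite{Mal,Ber2}, the latter is locally the sum of a holomorphic form and the logarithmic differential of a holomorphic function whose zeros are the points where the factorization fails. Since $\Cb^g$ is simply connected, the claim follows.
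\end{proof}

\subsection{Stokes data}
Let $l\mapsto K(k,l)$ be the solution of \eqref{rec} with $K(k,k)=0$ and $K(k,k+1)=1$. Up to signs and powers of $i$, these polynomials form a frieze pattern \cite{Cox}. Every solution of \eqref{rec} satisfies
\begin{equation}\label{lin}
y_l=K(k,l)\,y_{k-1}+K(k-1,l)\,y_k .
\end{equation}
For two solutions, $(-1)^l(y_{l+1}\tilde y_l-y_l\tilde y_{l+1})$ does not depend on $l$. This gives
\begin{equation}\label{cas}
\begin{gathered}
K(l,k)=(-1)^{k+l+1}K(k,l),\\
K(-j,j+1)K(-j-1,j)-K(-j,j)K(-j-1,j+1)=1 .
\end{gathered}
\end{equation}
For $s\in\mathcal S$ and $m\in\Zb/n\Zb$ define
\begin{equation*}
\Delta_j^{(m)}=-iK\bigl(m(g+1)-j,\;m(g+1)+j\bigr),\qquad v_j^{(m)}=\Delta_j^{(m)}\Delta_{j+1}^{(m)},\qquad j=1,\dots,g,
\end{equation*}
where the same formula gives $\Delta^{(m)}_{g+1}=1$. The $\Delta_j^{(m)}$ with fixed $m$ correspond to $g$ parallel diagonals of an $n$-gon. The superscript $(0)$ will be omitted.

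\begin{prop}\label{coord}
The following relations hold:
\begin{equation}\label{Tsys}
\Delta^{(m-1)}_{g+1-j}\,\Delta^{(m+1)}_{g+1-j}=1-v_j^{(m)},\qquad j=1,\dots,g.
\end{equation}
The functions $p_j^\pm=\Delta^{(\pm1)}_{g+1-j}$ map the set $\{s\in\mathcal S: v_1\cdots v_g\ne0\}$ biholomorphically onto $\{p\in\Cb^{2g}:p_j^-p_j^+\neq1\text{ for all }j\}$.
\end{prop}
\begin{proof}
By the first identity in \eqref{cas} and $K(k,l+n)=iK(k,l)$,
\begin{equation*}
K(-j,j+1)=-iK(j+1,n-j)=p_j^-,\qquad K(-j-1,j)=-iK(j,n-j-1)=p_j^+ .
\end{equation*}
The second identity now gives \eqref{Tsys} for $m=0$. Other values of $m$ follow by shifting $s$. The recurrence \eqref{rec}, used in either argument of $K$, yields
\begin{equation}\label{inv}
s_0=i\Delta_1,\qquad s_{\pm j}=i\,\frac{p^\pm_{j-1}-p_j^\mp}{\Delta_j},\quad 1\le j\le g+1,
\end{equation}
where $p_0^\pm=1$ and $p^\pm_{g+1}=0$.

Conversely, given $p$, define $\Delta_j$ by $\Delta_{g+1}=1$ and $\Delta_j\Delta_{j+1}=1-p_j^-p_j^+$, and define $s$ by \eqref{inv}. Induction on $j$, using \eqref{cas}, shows that $K(-j,j)=i\Delta_j$, $K(-j,j+1)=p_j^-$ and $K(-j-1,j)=p_j^+$ for $j\le g+1$, and that $K(-g-2,g+2)=i$. By \eqref{lin}, $y_{g+1}=iy_{-g-2}$ and $y_{g+2}=iy_{-g-1}$. Hence $s\in\mathcal S$.
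\end{proof}

The passage from $m-1$ to $m+1$ in \eqref{Tsys} consists of $g$ commuting mutations of type $A_{2g}$. Introduce the domains
\begin{equation*}
U_m=\bigl\{s\in\mathcal S:\ v_j^{(m)}\notin(-\infty,0],\ j=1,\dots,g\bigr\}.
\end{equation*}
On $U_m$ define $\nu_j^{(m)}$ and $\mu_j^{(m)}$ by
\begin{equation*}
v_j^{(m)}=e^{2\pi i\nu_j^{(m)}},\quad \bigl|\Re\nu_j^{(m)}\bigr|<\tfrac12,\qquad
\mu_j^{(m)}=\sum_{l=j}^g(-1)^{l-j}\nu_l^{(m)},
\end{equation*}
so that $\Delta_j^{(m)}=e^{2\pi i\mu_j^{(m)}}$. Proposition~\ref{coord} has two consequences.
\begin{itemize}
\item In the coordinates $p$, the domain $U_0$ is star-shaped about $p=0$. We call this point $s^\circ$. It has $s_0=s_{\pm1}=i$, and its other multipliers vanish.
\item The pair $(\nu^{(m-1)},\nu^{(m)})$ identifies $U_{m-1}\cap U_m$ with a product of $2g$ strips. In particular, this intersection is connected.
\end{itemize}

\subsection{$\Zb_n$-symmetry}
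Let $\omega=e^{2\pi i/n}$ and $\Omega=\operatorname{diag}(\omega^{1/4},-\omega^{-1/4})$. If $\psi_k(z)$ solves the inverse problem at $(t,s)$, then $\Omega^{-1}\psi_{k+1}(\omega z)$ solves it at the point obtained by
\begin{equation*}
t_k\mapsto\omega^{k+g+1}t_k,\qquad s_k\mapsto s_{k+1}.
\end{equation*}
Indeed, $\theta(z)$ is replaced by $-\theta(\omega z)$, and $Z(z)$ by $\Omega^{-1}Z(\omega z)\sigma_1$. The form $H$ is preserved. Let $T$ be the $(g+1)$st power of this map. It generates the same group, and $\Delta_j^{(m)}(Ts)=\Delta_j^{(m+1)}(s)$.

\begin{prop}\label{fixed}
The constant sequence $s^f_k=2i\sin\frac{\pi}{2n}$ belongs to every $U_m$, and the inverse problem is solvable at $(0,s^f)$. At this point
\begin{equation}\label{Df}
\Delta_j^{(m)}=\frac{\sin(\pi j/n)}{\sin(\pi(g+1)/n)} .
\end{equation}
\end{prop}
\begin{proof}
Consider the system $\Psi'=2\bigl(z^{g+1}\sigma_++z^g\sigma_-\bigr)\Psi$. The gauge transformation by $z^{\sigma_3/4}N$ turns its matrix into $\theta'(z|0)\sigma_3-\sigma_1/(4z)$. Its recessive solutions $\psi_k$ therefore satisfy \eqref{asPsi} with $t=0$. The system is invariant under $\psi(z)\mapsto\Omega^{-1}\psi(\omega z)$, so $\psi_{k+1}(\omega z)=\Omega\psi_k(z)$, and $\psi_k(0)=\Omega^k\psi_0(0)$. Since $\Omega^2=1+(\Tr\Omega)\Omega$, all Stokes multipliers equal $\Tr\Omega=2i\sin\frac\pi{2n}$.

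Write this number as $2i\cos\vartheta$ with $\vartheta=\pi(g+1)/n$. Then $K(k,k+l)=i^{l-1}\sin l\vartheta/\sin\vartheta$, which gives \eqref{Df}. In particular all $v_j^{(m)}$ are positive.
\end{proof}

\section{Extended tau function}
\subsection{General setup}
Let $\delta$ denote a variation of $s$ at fixed $t$. Following \cite{ILP}, introduce a $1$-form on $\mathcal S$, depending on $t$, by
\begin{equation*}
Q(\delta)=-\bigl\langle\Tr\bigl(A\,\delta Z\,Z^{-1}\bigr)\bigr\rangle .
\end{equation*}
Both $H$ and $Q$ are unchanged if $\Psi$ is multiplied on the left by a matrix independent of $z$; for $Q$ this holds because $A$ is a polynomial. They are also invariant under rescaling of $z$ and under $T$. The next identity is due to \cite{ILP} in the unramified case.

\begin{prop}\label{mixed}
One has $\partial_{t_k}Q(\delta)=\delta H_k$.
\end{prop}
\begin{proof}
Put $V=\delta Z\,Z^{-1}=O(z^{-1})$. Cross differentiation gives $\partial_{t_k}A=B_k'+[B_k,A]$ and $\partial_{t_k}V=\delta B_k+[B_k,V]$. As $A\,\delta B_k$ is a polynomial,
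$\partial_{t_k}Q(\delta)=-\langle\Tr B_k'V\rangle=\langle\Tr B_kV'\rangle$.
On the other hand, $\delta(Z^{-1}Z')=Z^{-1}V'Z$ and $z^{k-1/2}Z\sigma_3Z^{-1}=B_k+O(z^{-1})$. Since $V'=O(z^{-2})$, we get $\delta H_k=\langle\Tr V'B_k\rangle$.
\end{proof}

\subsection{Asymptotics on $2g+3$ canonical cones}
For $0<c_1<\dots<c_g$ put
\begin{equation*}
a=\frac{2}{2g+1}\sum_jc_j^2,\qquad b_j=a-c_j^2,\qquad w=\sqrt{z-a},\qquad
\varphi(z)=4\int_0^wy^2\prod_j(y^2+c_j^2)\,dy .
\end{equation*}
Then $\varphi'=2w\prod_j(z-b_j)$. The choice of $a$ removes the power $z^{n/2-1}$ from the expansion of $\varphi$ at infinity, so
\begin{equation*}
\varphi(z)=\theta\bigl(z\,|\,t(c)\bigr)+\sum_{k\ge1}\hat t_k(c)\,z^{1/2-k}.
\end{equation*}
Here $t_k$ and $\hat t_k$ are homogeneous polynomials in $c$ of degrees $n+1-2k$ and $n-1+2k$. A variation of $\varphi$ at fixed $z$ is $w$ times a polynomial in $z$, so it vanishes if that of $t$ does. Hence $c\mapsto t(c)$ is an immersion. The \emph{$m$th canonical cone} is the set of points $T^{-m}t(c)$. By $c\to\infty$ we mean that $x:=c_g^n\to\infty$ while $c/c_g$ stays in a compact subset of the chamber $0<c_1<\dots<c_g$.

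Define
\begin{gather*}
F=\frac1{2n}\sum_{k=1}^g(n+1-2k)(1-2k)\,t_k\hat t_k,\qquad
I_j=8(-1)^{j+1}\int_0^{c_j}y^2\prod_l(c_l^2-y^2)\,dy,\\
L_j=64\,c_j^5\prod_{l\ne j}\bigl|c_l^2-c_j^2\bigr|,\qquad r_{jl}=\frac{|c_j-c_l|}{c_j+c_l},
\end{gather*}
and, with $G$ the Barnes function,
\begin{equation}\label{model}
\mathcal Z(c\,|\,\nu)=e^{F}\prod_{j=1}^g\Bigl[c_j^{-\frac1{12}}\,L_j^{-\frac{\nu_j^2}2}e^{iI_j\nu_j}\,(2\pi)^{-\frac{\nu_j}2}e^{-\frac{\pi i\nu_j^2}4}G(1+\nu_j)\Bigr]\prod_{j<l}r_{jl}^{\,2(-1)^{j+l}\nu_j\nu_l}.
\end{equation}
For $g=1$ the cones are the rays $\arg t=\pi-\frac{2\pi m}5$, and $v_1^{(m)}=-is_{2m}$. In terms of $\hat x=24^{1/4}|t|^{5/4}=\frac43c_1^5$ one finds $F=\hat x^2/45$, $I_1=4\hat x/5$ and $L_1=48\hat x$. Thus \eqref{model} reduces to the normalization of \cite{BLMST,LR}, up to a numerical factor common to all five rays.

\begin{theo}\label{thas}
Let $s\in U_m$. The inverse problem is solvable at $T^{-m}t(c)$ for large $c$, and there is a unique tau function $\tau_m(t\,|\,s)$ such that
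\begin{equation}\label{astau}
\tau_m\bigl(T^{-m}t(c)\,|\,s\bigr)=\mathcal Z\bigl(c\,|\,\nu^{(m)}\bigr)\bigl[1+O(x^{-\gamma})\bigr],\qquad c\to\infty,
\end{equation}
for every $\gamma<\frac12-\max_j|\Re\nu_j^{(m)}|$, locally uniformly in $s$. Wherever $\tau_m\neq0$,
\begin{equation}\label{dstau}
d_s\ln\tau_m=Q-\lambda_m,\qquad \lambda_m=\sum_{j=1}^g\nu_j^{(m)}\,d\ln\Delta^{(m+1)}_{g+1-j}.
\end{equation}
\end{theo}
The form $\lambda_m$ is holomorphic on $U_m$, because by \eqref{Tsys} the function $\nu_j^{(m)}$ is divisible by $\Delta^{(m+1)}_{g+1-j}$.

\begin{proof}
It suffices to treat $m=0$ and then set
\begin{equation}\label{taum}
\tau_m(t\,|\,s)=\tau_0(T^mt\,|\,T^ms).
\end{equation}
Fix a compact star-shaped subset of $U_0$ and a number $\gamma>0$ admissible on it, and put $\varepsilon=x^{-\gamma}$. Every compact subset lies in such a set with the same $\max|\Re\nu_j|$. All bounds below are uniform on a neighborhood of this set, so they may be differentiated in $s$. They refer to the rescaled variable $x^{-2/n}z$, in which $a,b_1,\dots,b_g$ are bounded and separated and $\varphi$ is proportional to $x$. We put $b_0=a$ and $b_{g+1}=-\infty$.

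\medskip\noindent\emph{Step 1. Deformation of the contour.}
We have $\Re\varphi=0$ on $(-\infty,a]$ and $\varphi>0$ on $(a,\infty)$. From each $b_j$, $0\le j\le g$, exactly one curve $\Re\varphi=0$ enters the upper half-plane, where $\varphi$ has no critical points. By the maximum principle these curves are disjoint and go to infinity. Their directions are distinct and belong to $\{(2k+1)\pi/n:0\le k\le g\}$, so the curve from $b_j$ has direction $(2j+1)\pi/n$.

The curves $\Im\varphi=\mathrm{const}$ issuing from the $b_j$ are trapped between them. In the upper half-plane there is one from $a$, with direction $2\pi/n$, and there are two from each $b_j$, $j\ge1$, with directions $2\pi j/n$ and $2\pi(j+1)/n$. Along a curve of direction $2\pi k/n$, the function $(-1)^k\Re\varphi$ increases from $0$ to $\infty$. Let $\Sigma$ be the union of these curves, their mirror images and the real axis.

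Define $X$ off $\Sigma$ as follows. In the region bounded by two curves that issue from one point with directions $2\pi(k-1)/n$ and $2\pi k/n$, put $X=\Psi_k$. In the regions lying above ($+$) and below ($-$) the interval $(b_j,b_{j-1})$, $1\le j\le g+1$, put
\begin{equation*}
X=\bigl[\psi_{\pm j},\ \pm i\psi_{\mp j}/\Delta_j\bigr]_j .
\end{equation*}
This matrix has the same recessive column and the same determinant as $\Psi_{\pm j}$. So the jump of $X$ on a curve of direction $2\pi k/n$ is constant and has the triangular shape of $S_k$, and $X$ retains the asymptotics \eqref{asPsi}. On $(b_j,b_{j-1})$,
\begin{equation*}
X_+=X_-M_j,\qquad M_j=i\Delta_j^{(-1)^j\sigma_3}\sigma_1 .
\end{equation*}
All these jumps follow from \eqref{rec} alone. The resulting Riemann--Hilbert problem for a locally bounded $X$ is thus equivalent to the inverse problem.

\medskip\noindent\emph{Step 2. Parametrices.}
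Put
\begin{equation*}
P^\infty=E_0\,e^{(\varphi+h)\sigma_3},\qquad E_0=(z-a)^{\sigma_3/4}N,\qquad
h=\sum_{j=1}^g(-1)^j\nu_j\ln\frac{w-ic_j}{w+ic_j},\quad h(\infty)=0 .
\end{equation*}
On $(b_j,b_{j-1})$ we have $E_{0,+}=iE_{0,-}\sigma_1$, $\varphi_++\varphi_-=0$ and $h_++h_-=-2\pi i(-1)^j\mu_j$. Hence $P^\infty$ has the jumps $M_j$. It satisfies \eqref{asPsi} up to a constant left factor, which affects neither $H$ nor $Q$ and will be omitted. Surround $b_0,\dots,b_g$ by small discs.

\emph{The disc at $a$.} Define $\zeta$ by $\varphi=\frac23\zeta^{3/2}$. Since $\psi_1=\psi_{-1}+i\Delta_1\psi_0$, the matrix $Xe^{-\pi i\mu_1\sigma_3}$ has the jumps $1+i\sigma_-$ on $\arg\zeta=0$, $1+i\sigma_+$ on $\arg\zeta=\pm\frac{2\pi}3$, and $i\sigma_1$ on the cut. These are the jumps of the Airy matrix $\Phi(\zeta)$, whose recessive column on $\zeta>0$ is $-2\sqrt\pi\,(\mathrm{Ai}',\mathrm{Ai})^{\mathsf t}$. It has the expansion
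\begin{equation}\label{Airy}
\Phi=\zeta^{\sigma_3/4}\Bigl(1+\frac{5\sigma_--7\sigma_+}{72\varphi}+O(\varphi^{-2})\Bigr)Ne^{\varphi\sigma_3}.
\end{equation}
The function $h-\pi i\mu_1$ is odd in $w$. So $\mathcal E=E_0e^{(h-\pi i\mu_1)\sigma_3}N^{-1}\zeta^{-\sigma_3/4}$ is holomorphic in the disc, and we put $P_0=\mathcal E\,\Phi\,e^{\pi i\mu_1\sigma_3}$.

\emph{The disc at $b_j$, $j\geq1$.} Continue $\varphi$, $h$ and $E_0$ from the upper half-disc through $(b_j,b_{j-1})$, and put $\varphi_j=\varphi(b_j)=\frac i2(-1)^jI_j$. Define $\zeta$ by
\begin{equation*}
(-1)^{j+1}(\varphi-\varphi_j)=\tfrac i4\zeta^2,\qquad \zeta'(b_j)=\frac{\sqrt{L_j}}{4c_j^2}>0 .
\end{equation*}
Let $C_j=\sigma_1^{j+1}e^{-\pi i\mu_j\sigma_3}$ in the upper half-disc and $C_j=M_j\sigma_1^{j+1}e^{-\pi i\mu_j\sigma_3}$ in the lower one. The rays $\arg\zeta=\pm\frac\pi4,\pm\frac{3\pi}4,\pi$ cut the disc into five sectors. Counterclockwise from $\arg\zeta=-\pi$, the matrix $e^{\pi i\mu_j}XC_j$ equals
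\begin{equation*}
\Bigl(i\Delta_j\psi_{-j-1},\frac{\psi_{j+1}}{\Delta_{j+1}}\Bigr),\quad
\bigl(i\Delta_j\psi_{-j-1},i\psi_{-j}\bigr),\quad
\bigl(\psi_j,i\psi_{-j}\bigr),\quad
\bigl(\psi_j,\Delta_j\psi_{j+1}\bigr),\quad
\Bigl(\frac{i\psi_{-j-1}}{\Delta_{j+1}},\Delta_j\psi_{j+1}\Bigr).
\end{equation*}
By \eqref{lin}, $\psi_j=i\Delta_j\psi_{-j-1}+p_j^+\psi_{-j}$ and $\psi_{j+1}=p_j^-\psi_{-j-1}+i\Delta_{j+1}\psi_{-j}$. Dropping the index $j$ on $p^\pm$, $v$ and $\nu$, we obtain the successive jumps
\begin{equation}\label{Wjumps}
1+\frac{ip^-}v\sigma_+,\qquad 1-ip^+\sigma_-,\qquad 1-ip^-\sigma_+,\qquad 1+\frac{ip^+}v\sigma_-,
\end{equation}
whose product is $v^{-\sigma_3}$.

They are realized by parabolic cylinder functions. Put
\begin{equation}\label{alphabeta}
\alpha=\frac{p^-e^{\frac{\pi i}4-\frac{\pi i\nu}2}\,\Gamma(1-\nu)}{\sqrt{2\pi}},\qquad
\beta=\frac{p^+e^{-\frac{\pi i}4-\frac{\pi i\nu}2}\,\Gamma(1+\nu)}{\sqrt{2\pi}},\qquad \alpha\beta=-i\nu .
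\end{equation}
For $|\arg\zeta|<\frac\pi4$ define
\begin{equation*}
W=e^{-\frac{\pi i\nu}4}\begin{pmatrix}D_{-\nu}(e^{-\pi i/4}\zeta)&\alpha e^{\pi i/4}D_{\nu-1}(e^{\pi i/4}\zeta)\\
\beta e^{-\pi i/4}D_{-\nu-1}(e^{-\pi i/4}\zeta)&D_\nu(e^{\pi i/4}\zeta)\end{pmatrix},
\end{equation*}
and extend $W$ to the other sectors by \eqref{Wjumps}. It satisfies
$\partial_\zeta W\,W^{-1}=A_W:=\frac i2\zeta\sigma_3-i\alpha\sigma_++i\beta\sigma_-$.
The classical identities
\begin{equation*}
D_\varrho(y)=e^{\pm\pi i\varrho}D_\varrho(-y)+\frac{\sqrt{2\pi}}{\Gamma(-\varrho)}e^{\pm\frac{\pi i(\varrho+1)}2}D_{-\varrho-1}(\mp iy),\qquad
D_\varrho(y)\simeq y^\varrho e^{-\frac{y^2}4}\Bigl(1-\frac{\varrho(\varrho-1)}{2y^2}+\cdots\Bigr),
\end{equation*}
the second of which holds for $|\arg y|<\frac{3\pi}4$, show that in all sectors $W=YW^\infty$, where $W^\infty=\zeta^{-\nu\sigma_3}e^{i\zeta^2\sigma_3/4}$ and
\begin{equation}\label{Y}
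Y\simeq1+\frac{Y_1}\zeta+\frac{Y_2}{\zeta^2}+\cdots,\qquad Y_1=\alpha\sigma_++\beta\sigma_-,\qquad \Tr\sigma_3Y_2=-i\nu^2 .
\end{equation}

In the disc we have $P^\infty=E_jW^\infty C_j^{-1}$, where
\begin{equation*}
E_j=E_0\sigma_1^{j+1}e^{\eta_j\sigma_3},\qquad \eta_j=(-1)^{j+1}(\varphi_j+h)+\nu_j\ln\zeta-\pi i\mu_j
\end{equation*}
are holomorphic. We put $P_j=E_jWC_j^{-1}$. As $z\to b_j$ from the right, the $l$th logarithm in $h$ tends to $\ln r_{jl}$ for $l<j$ and to $\ln r_{jl}-\pi i$ for $l>j$. The $j$th one behaves as $\ln\frac{z-b_j}{4c_j^2}-\pi i$. The terms $-\pi i$ cancel $-\pi i\mu_j$, and therefore
\begin{equation}\label{eta}
\eta_j(b_j)=(-1)^{j+1}\varphi_j+\frac{\nu_j}2\ln L_j-\sum_{l\ne j}(-1)^{j+l}\nu_l\ln r_{jl}.
\end{equation}

\medskip\noindent\emph{Step 3. Small-norm problem.}
Let $P$ equal $P_j$ in the discs and $P^\infty$ outside them, and put $R=XP^{-1}$. Since $\varphi_j$ is imaginary, $e^{\pm2\eta_j}=O(x^{|\Re\nu_j|})$, while $|\zeta|$ is of order $x^{1/2}$ on the circle around $b_j$. Hence $J=P_j(P^\infty)^{-1}=1+O(\varepsilon)$ on all circles, including the one around $a$. The other jumps of $R$ lie on the steepest descent curves outside the discs and are exponentially close to $1$.

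By the small-norm theorem \cite{DZ,FIKN}, $R$ exists for large $x$, and so does $X$. The jumps are analytic, so up to the contour
\begin{equation*}
R=1+O\Bigl(\frac\varepsilon{1+|z|}\Bigr),\qquad R'=O\Bigl(\frac\varepsilon{1+|z|^2}\Bigr).
\end{equation*}

\medskip\noindent\emph{Step 4. Localization of $Q$.}
For a matrix function $\Xi(z,s)$ put $f[\Xi]=\Tr\bigl(\Xi'\Xi^{-1}\delta\Xi\,\Xi^{-1}\bigr)$. Then $Q(\delta)=-\langle f[X]\rangle$, and
\begin{equation}\label{prod}
f[\Xi\tilde\Xi]=f[\Xi]+f[\tilde\Xi]+\Tr\bigl(\Xi^{-1}\Xi'\,\delta\tilde\Xi\,\tilde\Xi^{-1}\bigr)+\Tr\bigl(\tilde\Xi'\tilde\Xi^{-1}\,\Xi^{-1}\delta\Xi\bigr).
\end{equation}
Outside the discs, $f[X]-f[P^\infty]$ is holomorphic off $\Sigma$. On a steepest descent curve with jump matrix $S$, its jump is $\Tr(X_-^{-1}X_-'\,\delta S\,S^{-1})$, which is exponentially small. On $(b_j,b_{j-1})$ its jump is $\pm\delta\ln\Delta_j\Tr(R^{-1}R'E_0\sigma_3E_0^{-1})$. This is $O(\varepsilon)$, and it vanishes on the unbounded interval.

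Inside a disc apply \eqref{prod} to $X=RP_j$. The matrices $R$ and $P_j'P_j^{-1}$ are holomorphic there, so the first and last terms integrate to zero over the circle. The third term is $O(\varepsilon)$, because $\delta P_jP_j^{-1}$ is bounded on the circle. Cauchy's theorem now gives
\begin{equation}\label{loc}
Q(\delta)=-\bigl\langle f[P^\infty]\bigr\rangle-\sum_{j=0}^gQ_j+O(\varepsilon),\qquad
Q_j=\frac1{2\pi i}\oint_{b_j}\bigl(f[P_j]-f[P^\infty]\bigr)dz .
\end{equation}

\medskip\noindent\emph{Step 5. Evaluation of \eqref{loc}.}
We have $f[P^\infty]=2(\varphi'+h')\delta h$ and $h'\delta h=O(z^{-2})$. A large circle in the $z$-plane is half a circle in the $w$-plane, and $\partial_w\varphi\,\delta h\,dw$ is invariant under $w\mapsto-w$. Integrating by parts and taking residues at $w=\pm ic_j$, we find
\begin{equation}\label{glob}
-\bigl\langle f[P^\infty]\bigr\rangle=\frac1{2\pi i}\oint\varphi\;\partial_w\delta h\,dw=2\sum_j(-1)^j\varphi_j\,\delta\nu_j=i\sum_jI_j\,\delta\nu_j .
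\end{equation}

In $Q_j$ we may drop the common right factor $C_j^{-1}$, or $e^{\pi i\mu_1\sigma_3}$ when $j=0$. Indeed, its logarithmic variation is a bounded multiple of $\sigma_3$. By \eqref{prod} it contributes a bounded multiple of $\Tr(J^{-1}J'E_0\sigma_3E_0^{-1})=O(\varepsilon)$ to the integrand.

For $j=0$, let $\Phi^\infty=\zeta^{\sigma_3/4}Ne^{\varphi\sigma_3}$. Neither $\Phi$ nor $\Phi^\infty$ depends on $s$, so the integrand is
$\Tr\bigl[\bigl(\Phi'\Phi^{-1}-(\Phi^\infty)'(\Phi^\infty)^{-1}\bigr)\mathcal E^{-1}\delta\mathcal E\bigr]$.
The polar part of the first factor is proportional to $\sigma_3$, while $\mathcal E^{-1}\delta\mathcal E$ is holomorphic and off-diagonal. Hence $Q_0=O(\varepsilon)$.

For $j\ge1$, formula \eqref{prod} splits $f[E_jW]-f[E_jW^\infty]$ into three terms.
\begin{itemize}
\item The term $\Tr\bigl[E_j^{-1}E_j'\bigl(\delta W\,W^{-1}-\delta W^\infty(W^\infty)^{-1}\bigr)\bigr]$ is $O\bigl(x^{|\Re\nu_j|-1/2}\ln x\bigr)=O(\varepsilon)$.
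\item The term $\delta\eta_j\Tr\bigl[\bigl(W'W^{-1}-(W^\infty)'(W^\infty)^{-1}\bigr)\sigma_3\bigr]$ is meromorphic, with residue $2\nu_j\,\delta\eta_j(b_j)$.
\item In the variable $\zeta$, the difference $f[W]-f[W^\infty]$ equals $\Tr(A_W\,\delta Y\,Y^{-1})+O(\zeta^{-2}\ln\zeta)$. Up to $O(\varepsilon)$, its contribution is the coefficient of $\zeta^{-1}$. By \eqref{Y} and \eqref{alphabeta} this coefficient is
\begin{equation*}
\tfrac i2\Tr\sigma_3\bigl(\delta Y_2-\delta Y_1Y_1\bigr)+i(\beta\,\delta\alpha-\alpha\,\delta\beta)
=\nu\,\delta\nu+\tfrac i2(\beta\,\delta\alpha-\alpha\,\delta\beta)=\nu\,\delta\nu+\tfrac12\delta\nu-\nu\,\delta\ln\beta .
\end{equation*}
\end{itemize}
The Barnes function satisfies
\begin{equation}\label{dG}
d\ln G(1+\nu)=\nu\,d\ln\Gamma(1+\nu)-\nu\,d\nu+\tfrac12(\ln2\pi-1)\,d\nu .
\end{equation}
Together with \eqref{alphabeta}, this gives
\begin{equation*}
Q_j=2\nu_j\,\delta\eta_j(b_j)-\delta\ln\Bigl[(2\pi)^{-\frac{\nu_j}2}e^{-\frac{\pi i\nu_j^2}4}G(1+\nu_j)\Bigr]-\nu_j\,\delta\ln p_j^++O(\varepsilon).
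\end{equation*}
Inserting this expression, \eqref{eta} and \eqref{glob} into \eqref{loc}, we arrive at
\begin{equation}\label{Qas}
Q=d_s\ln\mathcal Z(c\,|\,\nu)+\lambda_0+O(\varepsilon).
\end{equation}

\medskip\noindent\emph{Step 6. The point $s^\circ$.}
Here $h=0$ and $W=W^\infty$, so only the circle around $a$ contributes algebraic terms to $R$. Let $d$ denote a variation of $c$ at fixed $z$, with $d\ln c_j$ bounded. From $Z=RE_0e^{(\varphi-\theta)\sigma_3}$ we get
\begin{equation}\label{Hbase}
H=2\bigl\langle(\varphi-\theta)'d\theta\bigr\rangle+\bigl\langle\Tr\bigl(R^{-1}R'E_0\sigma_3E_0^{-1}\bigr)d\theta\bigr\rangle .
\end{equation}
The first term equals $\sum_k(1-2k)\hat t_k\,dt_k$ and is homogeneous of degree $2n$ in $c$. The second is bounded. Since $H$ is closed, so is the first term, and by Euler's formula it equals $dF$.

In the second term we may replace $d\theta$ by $d\varphi$. Put $u=z-a$, $\kappa=\prod_jc_j^2$ and $\kappa_1=\sum_jc_j^{-2}$. Then
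\begin{equation*}
\varphi=\tfrac43\kappa w^3\bigl(1+\tfrac35\kappa_1u+O(u^2)\bigr),\qquad
\frac{d\varphi}w=-2\kappa(1+\kappa_1u)\,da+\tfrac43u\,d\kappa+O(u^2),
\end{equation*}
and $d\varphi/w$ is a polynomial in $u$. Outside the disc, $R-1$ equals the principal part of $J-1$ at $a$ up to $O(x^{-2})$. By \eqref{Airy}, this principal part is
\begin{equation*}
R^{(1)}=\frac1{96\kappa}\Bigl[-\frac7u\,\sigma_++\Bigl(\frac5{u^2}-\frac{3\kappa_1}u\Bigr)\sigma_-\Bigr].
\end{equation*}
Since $E_0\sigma_3E_0^{-1}=w\sigma_++w^{-1}\sigma_-$, the second term of \eqref{Hbase} equals
\begin{equation*}
\operatorname*{res}_{u=0}\,\frac{\kappa_1u-1}{32\kappa u^2}\,\frac{d\varphi}w+O(x^{-1})=-\frac{d\kappa}{24\kappa}+O(x^{-1}).
\end{equation*}
Thus $H=d\ln\mathcal Z(c\,|\,0)+O(x^{-1})$. The error is integrable along rays and tends to zero in the transverse directions. Hence one tau function satisfies $\tau_0(t(c)\,|\,s^\circ)=\mathcal Z(c\,|\,0)\bigl[1+O(x^{-1})\bigr]$, with the same normalization on the whole cone.

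\medskip\noindent\emph{Step 7. Conclusion.}
For $t=t(c)$ with large $c$, define
\begin{equation*}
\tau_0(t\,|\,s)=\tau_0(t\,|\,s^\circ)\exp\int_{s^\circ}^s(Q-\lambda_0),
\end{equation*}
where the integral is taken along the segment in the coordinates $p$. By Step 3 the inverse problem is solvable on this segment. By Proposition~\ref{mixed}, $\tau_0$ is a tau function for the data $s$, and by Lemma~\ref{entire} it extends to all $t$. Formula \eqref{Qas} and Step 6 give \eqref{astau}, which clearly determines $\tau_0$ uniquely.

By Proposition~\ref{mixed} again, $d_s\ln\tau_0-Q+\lambda_0$ does not depend on $t$ in the connected set $\{\tau_0\ne0\}$. It tends to zero along the cone, by \eqref{Qas} and by Cauchy's estimate applied to \eqref{astau}. This proves \eqref{dstau}.
\end{proof}

\subsection{Connection constant}
For $s\in U_m\cap U_{m'}$, the ratio
\begin{equation*}
\Upsilon_{mm'}(s)=\frac{\tau_{m'}(t\,|\,s)}{\tau_m(t\,|\,s)}
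\end{equation*}
is independent of $t$ and holomorphic in $s$. To fix its numerical factor we need a sum of values of the Rogers dilogarithm $\mathsf L(y)=\Li(y)+\frac12\ln y\ln(1-y)$. Many sums of this kind are known \cite{Kir}. We prove the one we need by the familiar method of deforming to a degenerate configuration, cf.~\cite{FS}.

\begin{lemma}\label{dilog}
$\displaystyle\sum_{k=1}^g\mathsf L\Bigl(\frac{\sin^2(\pi k/n)}{\sin^2(\pi(g+1)/n)}\Bigr)=\frac{\pi^2}6\,\frac{g(g+1)}n$.
\end{lemma}
\begin{proof}
Take real points $y_1<\dots<y_n$, with indices read modulo $n$. Since $n$ is odd and prime to $g+1$, there are unique weights $\rho_u>0$ for which the lengths $\ell(u,k)=\rho_u\rho_{u+k}|y_u-y_{u+k}|$ satisfy $\ell(u,g+1)=1$ for all $u$. For $1\le k\le g$, Ptolemy's relation for the quadrilateral $u,\,u+k,\,u+g+1,\,u+g+1+k$ reads
\begin{equation*}
\xi(u,k):=\ell(u,k)\,\ell(u+g+1,k)=1-\ell(u+k,g+1-k)\,\ell(u+g+1+k,g+2-k).
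\end{equation*}
Let $\Lambda=\sum_{u=1}^n\sum_{k=1}^g\mathsf L(\xi(u,k))$. With the notation $\{y,\tilde y\}=\ln y\,d\ln\tilde y-\ln\tilde y\,d\ln y$, we have $2\,d\Lambda=\sum\{\xi,1-\xi\}$. Expanding gives one term for each corner of each quadrilateral. These terms have the form $\pm\{\ell(u,e),\ell(u+e,e')\}$ with $e+e'\in\{g+1,g+2\}$. Those with $e=g+1$ or $e'=g+1$ vanish, and each of the others occurs once with each sign. Hence $\Lambda$ is constant.

For $y_u=-\cot\frac{\pi(2u-1)}{2n}$, it equals $n$ times the sum in the statement. Now take $y_u=M^u$ and let $M\to\infty$. Then $\xi(u,k)\to1$ if the gap between $y_n$ and $y_1$ lies in one of the two arcs $(u,u+k)$ and $(u+g+1,u+g+1+k)$, and $\xi(u,k)\to0$ otherwise. The first case occurs for $2k$ values of $u$. As $\mathsf L(0)=0$ and $\mathsf L(1)=\pi^2/6$, we get $\Lambda=\frac{\pi^2}6g(g+1)$.
\end{proof}

Introduce the symmetric bilinear form
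\begin{equation*}
\mathcal B(\nu,\tilde\nu)=\sum_{\substack{1\le j,l\le g\\ j+l>g}}(-1)^{j+l-g-1}\nu_j\tilde\nu_l .
\end{equation*}
We can now prove the main result.

\begin{theo}\label{mainth}
For every $g\ge1$, $m\in\Zb/n\Zb$ and $s\in U_{m-1}\cap U_m$,
\begin{equation}\label{main}
\Upsilon_{m-1,m}=\exp\Bigl(\frac{\pi i\,g(g+1)}{12(2g+3)}\Bigr)\,e^{2\pi i\mathcal B(\nu^{(m-1)},\,\nu^{(m)})}\prod_{j=1}^g\mathcal G\bigl(\nu_j^{(m)}\bigr),
\end{equation}
where
\begin{equation*}
\mathcal G(\nu)=(2\pi)^{-\nu}e^{-\frac{\pi i\nu^2}2}\,\frac{G(1+\nu)}{G(1-\nu)}=\exp\frac{\Li(1-e^{2\pi i\nu})}{2\pi i},\qquad |\Re\nu|<\tfrac12 .
\end{equation*}
\end{theo}
\begin{proof}
Both expressions for $\mathcal G$ equal $1$ at $\nu=0$ and have logarithmic differential $-\nu\,d\ln(1-e^{2\pi i\nu})$. For the first one this follows from \eqref{dG} and the reflection formula for $\Gamma$.

The definition of $\mu_j$ gives $\mathcal B(\nu,\tilde\nu)=\sum_j\nu_j\tilde\mu_{g+1-j}$. Using \eqref{Tsys} in $\lambda_m$, we obtain
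\begin{align*}
\lambda_{m-1}&=2\pi i\,\mathcal B\bigl(\nu^{(m-1)},d\nu^{(m)}\bigr),\\
\lambda_m&=\sum_j\nu_j^{(m)}d\ln\bigl(1-v_j^{(m)}\bigr)-2\pi i\,\mathcal B\bigl(\nu^{(m)},d\nu^{(m-1)}\bigr).
\end{align*}
By \eqref{dstau} and the symmetry of $\mathcal B$,
\begin{equation*}
d\ln\Upsilon_{m-1,m}=\lambda_{m-1}-\lambda_m=d\Bigl[2\pi i\,\mathcal B\bigl(\nu^{(m-1)},\nu^{(m)}\bigr)+\sum_j\ln\mathcal G\bigl(\nu_j^{(m)}\bigr)\Bigr].
\end{equation*}
Since $U_{m-1}\cap U_m$ is connected, \eqref{main} holds with some constant $\chi$ in place of the first factor.

To find $\chi$, evaluate at $s^f$. The map $T$ fixes $(0,s^f)$. By \eqref{taum}, all the values $\tau_m(0\,|\,s^f)$ therefore coincide. They are nonzero by Proposition~\ref{fixed} and Lemma~\ref{entire}, so $\Upsilon_{m-1,m}(s^f)=1$. At this point $\nu^{(m)}=\nu$ does not depend on $m$, and \eqref{Tsys} reads $\Delta_{g+1-j}^2=1-v_j$ with $\Delta_{g+1-j}>0$. Consequently
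\begin{equation*}
2\pi i\,\mathcal B(\nu,\nu)=\sum_j\nu_j\ln\Delta_{g+1-j}=\frac1{2\pi i}\sum_j\frac12\ln v_j\ln(1-v_j).
\end{equation*}
It follows that
\begin{equation*}
\chi=\exp\Bigl(-\frac1{2\pi i}\sum_{j=1}^g\mathsf L(1-v_j)\Bigr)=\exp\Bigl(\frac i{2\pi}\sum_{k=1}^g\mathsf L\bigl(\Delta_k^2\bigr)\Bigr).
\end{equation*}
By \eqref{Df} and Lemma~\ref{dilog}, $\chi=\exp\frac{\pi ig(g+1)}{12n}$.
\end{proof}

\begin{rmk}
For $g=1$ we have $\chi=e^{\pi i/30}$ and $\mathcal B=\nu\tilde\nu$, and \eqref{main} is \cite[Theorem 3.6]{LR}. For the fourth-order equation, $g=2$, we have $\chi=e^{\pi i/14}$ and $\mathcal B=\nu_1\tilde\nu_2+\nu_2\tilde\nu_1-\nu_2\tilde\nu_2$.
\end{rmk}

\begin{rmk}
Theorem~\ref{mainth} determines every $\Upsilon_{mm'}$. On $\bigcap_lU_l$ it is a product of factors \eqref{main}, and on the rest of $U_m\cap U_{m'}$ it follows by continuity. Indeed, $\bigcap_lU_l$ is dense in the connected domain $U_m$, because each $v_j^{(l)}$ is holomorphic there and positive at $s^f$.

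As an example, take the point $s^\circ$, which for $g=1$ describes a tritronqu\'ee solution. Let $p_j^\pm=\epsilon\downarrow0$. Then $v_j^{(1)}\to0$ and $\nu^{(1)}=O(\ln\epsilon)$, while $\nu^{(0)}$ and $\nu^{(2)}$ are $O(\epsilon)$ by \eqref{Tsys}. So $s^\circ\in U_0\cap U_2$, and
\begin{equation*}
\Upsilon_{02}(s^\circ)=\chi^2\exp\frac{g\Li(1)}{2\pi i}=\exp\Bigl(-\frac{\pi ig}{12(2g+3)}\Bigr).
\end{equation*}
This is the inverse of the phase acquired by the factor $\prod_j(a-b_j)^{-1/24}$ of \eqref{model} when the turning points are rotated through $-2\pi/n$.
\end{rmk}

\end{document}
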